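\documentclass[10pt, a4paper, fleqn]{scrartcl}
\usepackage{amsmath, amssymb, amsthm}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Aut{\mathrm{Aut}}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Finitely generated non-uniform lattices of right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a sufficiently thick regular right-angled building admits a finitely generated non-uniform lattice if and only if its Weyl group is one-ended. This disproves a conjecture of Farb, Hruska and Thomas for irreducible buildings, and in particular for Bourdon's hyperbolic buildings.
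\end{abstract}

\section{Introduction}

A non-uniform lattice of a tree is never finitely generated \cite{BL}. Farb, Hruska and Thomas \cite{FHT} conjectured that the same holds for right-angled buildings. Products of trees have to be excluded because of groups like $\SL_2(\F_q[t,t^{-1}])$, so the conjecture concerns irreducible buildings, the basic examples being Bourdon's buildings \cite{Bourdon}. Thomas and Wortman \cite{TW} proved it for lattices with a strict fundamental domain, which include the Borel subgroups of right-angled Kac-Moody groups \cite{RR}. Gandini \cite{Gandini} showed that a non-uniform lattice of a locally finite contractible $n$-dimensional complex is not of type $FP_n$. Finitely generated examples do arise from Kac-Moody groups of $2$-spherical type (cf.\ \cite[Section 1]{Remy}), but we know of no earlier example on an irreducible right-angled building.

The following theorem determines the types for which the conjecture holds. The terminology is explained in Section \ref{basics}.

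\medskip \noindent {\bf Main Result.}
{\em
Let $(W,S)$ be an infinite right-angled Coxeter system of finite rank with nerve $L$, and let $d_s$ be the number of elements of $S$ that do not commute with $s \in S$. Let $X$ be the building of type $(W,S)$ whose $s$-panels consist of $m_s$ chambers, $2 \leq m_s < \infty$.
\begin{enumerate}
\item If $W$ is not one-ended, then no non-uniform lattice of $X$ is finitely generated.
\item Let $q$ be a prime power with $m_s \geq (q+1)^{d_s}$ for all $s \in S$. Then $X$ admits a non-uniform lattice $\Gamma_q$ which is finitely generated if $W$ is one-ended. More generally, $\Gamma_q$ is of type $F_n$ if $L_{S \setminus J}$ is $(n-1)$-connected for every spherical $J \subseteq S$.
\item The abstract group $\Gamma_q$ determines $q$, and its abstract commensurability class determines the characteristic of $\F_q$.
\end{enumerate}
}

Denote by $I_{r,m}$ Bourdon's building whose chambers are right-angled hyperbolic $r$-gons and whose panels have size $m$.

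\medskip \noindent {\bf Corollary.}
{\em
\begin{enumerate}
\item If $r \geq 5$ and $m \geq 3^{r-3}$, then $I_{r,m}$ admits a finitely generated non-uniform lattice.
\item If $L$ is a piecewise linear $n$-sphere, $n \geq 1$, and $m_s \geq 3^{d_s}$ for all $s$, then $X$ admits a non-uniform lattice of type $F_n$ but not $FP_{n+1}$. In particular, some right-angled hyperbolic buildings admit finitely presented non-uniform lattices, and every $n \geq 1$ is the finiteness length of a non-uniform lattice of an irreducible right-angled building.
\end{enumerate}
}

\medskip
Gramlich and Mars \cite{GM} study unitary forms of Kac-Moody groups through their finite subgroups. These subgroups stabilise spherical residues, and their $p$-parts are unbounded for exactly one prime $p$, so that they remember the geometry and the ground field. In our construction we {\em prescribe} the stabilisers of spherical residues. We take them from an arithmetic group $\SL_2(\cO)$ acting on a product of trees, with one tree for each edge of the Coxeter diagram of $W$. Their growth makes the covolume finite, and the argument of \cite{GM} then recovers $q$ from the resulting lattice.

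Thomas \cite{Thomas} has previously transported lattices of a single tree to right-angled buildings. Finite generation comes from using many trees and an irreducible lattice of their product. For each pair of non-commuting generators, one of the two then leads out of the cusp, so the generators that fail to do so form a spherical set. The remaining argument combines Stuhler's treatment of $\SL_2(\cO)$ \cite{Stuhler} with the Morse theory of Bestvina and Brady \cite{BB}. Descending links are read off the nerve, as in the work of Jankiewicz, Norin and Wise \cite{JNW} on fibrations of Coxeter groups.

We do not know whether the bound on the $m_s$ can be dropped; for instance, the conjecture remains open for $I_{5,3}$. For $n \geq 2$ we do not claim that the connectivity condition is necessary.

Section \ref{basics} contains the necessary background on buildings and on $\SL_2(\cO)$. In Section \ref{finite-subgroups} we construct the lattices and describe their finite subgroups. Section \ref{finiteness} deals with finiteness properties and ends with the proofs of the results above.

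\section{Basics} \label{basics}

A subset $J \subseteq S$ is {\em spherical} if its elements commute pairwise; the empty set is spherical. The {\em nerve} $L$ is the simplicial complex of non-empty spherical subsets, and $L_D$ denotes its full subcomplex on $D \subseteq S$. The group $W$ is one-ended if and only if $L_{S \setminus J}$ is $0$-connected, i.e., non-empty and connected, for every spherical $J$, see \cite[Theorem 8.7.2]{DavisBook}. Let $\cE$ be the set of pairs $\{s,t\}$ of non-commuting elements of $S$, and let $d := |\cE|$. As $W$ is infinite, $d \geq 1$.

\begin{defi}[Regular right-angled building]
Let
\[
H := \langle \sigma_s \ (s \in S) \mid \sigma_s^{m_s} = 1, \ [\sigma_s,\sigma_t] = 1 \text{ if } st = ts \rangle
\]
and $H_J := \langle \sigma_s \mid s \in J \rangle$. The building $X$ has the elements of $H$ as chambers and the cosets $cH_J$ as $J$-residues.
\end{defi}

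This is a building of type $(W,S)$ by \cite{DavisCAT}, and it is the only one with the given panel sizes by \cite{HP}. For spherical $J$ we have $H_J = \prod_{s \in J} H_{\{s\}}$, so a spherical residue is a direct product of panels. A function on such a residue is called {\em additive} if it is a sum of functions each of which depends on one factor only. The Davis realisation of $X$ is a $\mathrm{CAT}(0)$ complex of dimension $\dim L + 1$. By the Bruhat-Tits fixed point theorem, every finite group of automorphisms stabilises a spherical residue.

Automorphisms are understood to preserve types, which only affects lattices up to finite index. If a locally compact group acts on a set $Y$ with finitely many orbits and compact open stabilisers, then a subgroup $\Gamma$ is a lattice if and only if its stabilisers are finite and
\begin{equation} \label{covolume}
\sum_{y \in \Gamma \backslash Y} \frac{1}{|\Gamma_y|} < \infty,
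\end{equation}
and it is then uniform if and only if $\Gamma \backslash Y$ is finite, cf.\ \cite[Chapter 1]{BL}. A {\em lattice of $X$} is a lattice of $\Aut(X)$.

\begin{defi}[Prism complex]
A {\em box} is a set of chambers $c\prod_{s \in J} A_s$ with $J$ spherical and $\emptyset \neq A_s \subseteq H_{\{s\}}$. The {\em prism complex} $\cK$ has one cell for each box, namely the product of the simplices spanned by the $A_s$. Its vertices are the chambers of $X$.

For $f : X \to \mathbb{R}$ let $\cK_{f<k}$ be the union of the cells all of whose vertices satisfy $f < k$. Let $D_f(c)$ be the set of those $s \in S$ for which the $s$-panel of $c$ contains a chamber $c'$ with $f(c') < f(c)$.
\end{defi}

The next lemma is a form of the Morse lemma of \cite{BB}.

\begin{lemma} \label{morse}
Let $M, n \geq 1$ and $k$ be integers and let $f : X \to \frac{1}{M}\Z$. Suppose that for every chamber $c$ with $f(c) \geq k$ the function $f$ is additive on all spherical residues containing $c$ and injective on all panels containing $c$, and that $L_{D_f(c)}$ is $(n-1)$-connected. Then the pair $(\cK,\cK_{f<k})$ is $n$-connected.
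\end{lemma}
\begin{proof}
By the first two assumptions, each cell outside $\cK_{f<k}$ has a unique highest vertex. Moreover, a vertex $c$ of such a cell is the highest one if and only if all its neighbours in the cell are lower. We attach these cells in the order of their highest values.

The cells with highest vertex $c$ form a cone with apex $c$, attached along its base. This base is homeomorphic to the simplicial complex whose simplices are the non-empty sets of lower neighbours of $c$ whose types form a spherical set. The type map sends this complex onto $L_{D_f(c)}$. The preimage of each simplex is a simplex, so the map is a homotopy equivalence. Hence only cones over $(n-1)$-connected complexes are attached.
\end{proof}

We shall need to break ties. Let $\chi_s : H \to \Z/m_s\Z$ be the homomorphism that maps $\sigma_s$ to $1$ and all other generators to $0$, and regard its values as integers between $0$ and $m_s - 1$. Put $M := \sum_s m_s$ and $\tau := \frac{1}{M}\sum_s \chi_s$. Then $0 \leq \tau < 1$, and $\tau$ is additive on spherical residues and injective on panels.

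\begin{lemma} \label{contractible}
The complex $\cK$ is contractible.
\end{lemma}
\begin{proof}
Let $\ell$ be the gallery distance from the chamber $1$, and let $f := \ell + \tau$. By the gate property $\ell$ is additive on spherical residues. For $c \neq 1$ the set $D_f(c)$ is the descent set of the Weyl distance from $1$ to $c$. It is non-empty and spherical, so $L_{D_f(c)}$ is a simplex. Since $\cK_{f<1}$ is a point, the claim follows from Lemma \ref{morse}.
\end{proof}

We now turn to the arithmetic ingredient. Let $q$ be a power of the prime $p$. Smooth projective curves over $\F_q$ can have arbitrarily many rational points \cite{SerreCurves}. We may therefore fix a global function field $F$ with constant field $\F_q$ and $d$ distinct places of degree one, which we index by $\cE$. Let $\cO \subset F$ be the ring of functions without poles outside these places. For $e \in \cE$ let $F_e$ be the completion and $V_e$ the vertex set of the $(q+1)$-regular tree of $\SL_2(F_e)$. By \cite{Harder}, the group
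\[
\Lambda := \SL_2(\cO) \quad \text{is a lattice of} \quad G := \prod_{e \in \cE} \SL_2(F_e).
\]

\begin{defi}[Instability]
Let $x = (x_e) \in \prod_e V_e$ and represent each $x_e$ by a lattice in $F_e^2$. Together with $\cO^2$, these lattices define a vector bundle $E_x$ on the curve of $F$ with generic fibre $F^2$. A line $\xi \in \mathbb{P}^1(F)$ determines a line subbundle $E_x \cap \xi$, and we set
\[
N_\xi(x) := 2\deg(E_x \cap \xi) - \deg E_x.
\]
\end{defi}

This integer does not depend on the representatives, and $N_{\lambda\xi}(\lambda x) = N_\xi(x)$ for $\lambda \in \Lambda$. The following is classical, cf.\ \cite[Section II.2]{SerreTrees}, \cite{Stuhler}.

\begin{lemma} \label{reduction}
\begin{enumerate}
\item For each $\xi$ there are functions $b_{\xi,e} : V_e \to \Z$ with $N_\xi(x) = \sum_e b_{\xi,e}(x_e)$. Each vertex $u \in V_e$ has one neighbour with value $b_{\xi,e}(u)+1$, and its other $q$ neighbours have value $b_{\xi,e}(u)-1$.
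\item If $\xi \neq \eta$, then $N_\xi + N_\eta \leq 0$.
\item For each $k$, the points $x$ with $N_\xi(x) \leq k$ for all $\xi$ form finitely many $\Lambda$-orbits.
\end{enumerate}
\end{lemma}
\begin{proof}
The neighbours of $x_e$ are represented by the $q+1$ sublattices of index $q$. Passing to one of them lowers $\deg E_x$ by one. Exactly one of them contains the intersection of the given lattice with $F_e\xi$. For this one $\deg(E_x \cap \xi)$ is unchanged, and for the others it drops by one. The change in $N_\xi$ is thus independent of the other coordinates of $x$, which gives (i). Assertion (ii) holds because $(E_x \cap \xi) \oplus (E_x \cap \eta)$ embeds in $E_x$.

For (iii), choose representatives with $\deg E_x \in \{0,1\}$. There are only finitely many isomorphism classes of rank two bundles of these degrees whose line subbundles have degree bounded above by a given constant. Points with isomorphic bundles are equivalent under $\GL_2(\cO)$, and $\cO^\times \Lambda$ has finite index in $\GL_2(\cO)$.
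\end{proof}

\section{On lattices with prescribed finite subgroups} \label{finite-subgroups}

Throughout this section we assume that $k_s := m_s - (q+1)^{d_s} \geq 0$ for all $s \in S$.

We construct a chamber system $Y$ with a $G$-action that is covered by $X$. If all $k_s$ vanish, then essentially a chamber of $Y$ consists of one edge in each of the $d$ trees, and an $s$-panel is obtained by turning the edges indexed by the pairs $e \ni s$ about one of their ends. The additional data below serve to reach all larger panel sizes.

Fix a set $I$ with $q+1$ elements. For $e = \{s,t\} \in \cE$ let
\[
Z_e^2 := \{ (u_s,u_t,i) \in V_e \times V_e \times I \mid u_s, u_t \text{ adjacent} \}, \qquad Z_e^1 := V_e \times I, \qquad Z_e^0 := V_e,
\]
where the first two coordinates of $Z_e^2$ are indexed by the elements of $e$. For $s \in e$ define
\[
\rho_s : Z_e^2 \to Z_e^1, \ (u_s,u_t,i) \mapsto (u_s,i), \qquad \rho_s : Z_e^1 \to Z_e^0, \ (u,i) \mapsto u.
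\]
All fibres of these maps have $q+1$ elements.

\begin{defi}[The chamber system $Y$]
A chamber of $Y$ is a family $y = ((\mu_s)_{s \in S}, (z_e)_{e \in \cE})$ of the following kind. Each $\mu_s$ lies in $\{0,\dots,k_s\}$, and $s$ is called {\em active} if $\mu_s = 0$. Each $z_e$ lies in $Z_e^{a}$, where $a = a(e)$ is the number of active elements of $e$.

The {\em $s$-block} of $y$ consists of $\mu_s$ and the $z_e$ with $s \in e$. The {\em $s$-label} of $y$ consists of the $\mu_t$ with $\{s,t\} \in \cE$ and, for each $e \ni s$, of the element $\rho_s(z_e)$ if $s$ is active and the element $z_e$ otherwise. Two chambers are {\em $s$-adjacent} if they have the same $s$-label and agree outside the $s$-block.
\end{defi}

The group $G$ acts on $Y$ through the trees, leaving the $\mu_s$ and the coordinates in $I$ unchanged. This action preserves $s$-adjacency, has finitely many orbits, and has compact open stabilisers. Thus $\Lambda$ satisfies \eqref{covolume} on $Y$.

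Fix a chamber $y_0$ in which all $s$ are active and each edge $(u_s,u_t)$ lies on the apartment of the diagonal torus.

\begin{lemma} \label{covering}
There is a map $\pi : X \to Y$ with $\pi(1) = y_0$ which, for each spherical $J$, maps every $J$-residue of $X$ isomorphically onto a $J$-residue of $Y$. On such a residue the $s$-blocks, $s \in J$, are disjoint and are the coordinates of the decomposition into panels.
\end{lemma}
\begin{proof}
A given $s$-label is compatible with exactly $m_s$ values of the $s$-block: there are $(q+1)^{d_s}$ with $\mu_s = 0$, and one for each of the $k_s$ other values of $\mu_s$. For each $s$-label choose an $m_s$-cycle on these values. This defines a permutation $\sigma_s$ of $Y$ whose orbits are the $s$-panels.

Let $s \neq s'$ commute. No $e \in \cE$ contains both, and $\mu_{s'}$ is not part of the $s$-label. Hence $\sigma_{s'}$ changes neither the $s$-block nor the $s$-label, and vice versa. It follows that $\sigma_s$ and $\sigma_{s'}$ commute. So $H$ acts on $Y$ from the right, and for spherical $J$ the group $H_J$ acts freely, its factors changing disjoint blocks. Put $\pi(c) := y_0 \cdot c$.
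\end{proof}

The permutations $\sigma_s$ need not commute with $G$. Nevertheless, elements of $G$ can be lifted.

\begin{lemma} \label{lifting}
Let $\lambda \in G$ and $c, c' \in X$ with $\lambda\pi(c) = \pi(c')$. Then there is a unique $\gamma \in \Aut(X)$ with $\gamma c = c'$ and $\pi\gamma = \lambda\pi$.
\end{lemma}
\begin{proof}
As $\pi$ is bijective on panels, a gallery of $Y$ with specified types lifts uniquely to $X$ once its first chamber has been lifted. Given $x \in X$, take a gallery from $c$ to $x$, apply $\lambda\pi$, and lift the result starting at $c'$. Necessarily $\gamma x$ is the last chamber of this lift, whence uniqueness.

By the presentation of $H$, any two galleries from $c$ to $x$ are related by a sequence of moves, each of which replaces a subgallery whose types form a spherical set $J$ by another gallery with the same ends and with types in $J$. Both $\pi$ and $\lambda$ restrict to isomorphisms of $J$-residues, so such a move does not change the end of the lift. Hence $\gamma$ is well defined. It preserves $s$-adjacency for all $s$, and the same construction for $\lambda^{-1}$ yields its inverse.
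\end{proof}

\begin{defi}[The lattice]
Let $\Gamma = \Gamma_q$ be the group of all $\gamma \in \Aut(X)$ such that $\pi\gamma = \lambda\pi$ for some $\lambda \in \Lambda$.
\end{defi}

Let $e = \{s,t\} \in \cE$. If all generators are active, one can replace $u_t$ in $z_e$ by any neighbour of $u_s$ within an $s$-panel, and $u_s$ by any neighbour of $u_t$ within a $t$-panel, without changing any other coordinate. Starting from $y_0$ we can thus move the edge in $z_e$ through the whole tree. In particular, only $\pm 1 \in \Lambda$ act trivially on $\pi(X)$. Therefore $\gamma \mapsto \pm\lambda$ is a homomorphism $\Gamma \to \Lambda/\{\pm 1\}$, and Lemma \ref{lifting} implies
\begin{equation} \label{same}
\Gamma \backslash X \hookrightarrow \Lambda \backslash Y \qquad \text{and} \qquad \Gamma_c \cong \Lambda_{\pi(c)}/\{\pm 1\} \quad \text{for all } c \in X.
\end{equation}

\begin{defi}[Height]
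For $\xi \in \mathbb{P}^1(F)$ and $e \in \cE$, write $b = b_{\xi,e}$ and put
\[
\beta_{\xi,e}(u_s,u_t,i) := b(u_s) + b(u_t), \qquad \beta_{\xi,e}(u,i) := 2b(u) + 2, \qquad \beta_{\xi,e}(u) := 2b(u) + 4.
\]
For $y \in Y$ let $h_\xi(y) := \sum_e \beta_{\xi,e}(z_e)$ and $h(y) := \sup_\xi h_\xi(y)$. For $c \in X$ we write $h_\xi(c)$ and $h(c)$ for the values at $\pi(c)$.
\end{defi}

\begin{lemma} \label{height}
\begin{enumerate}
\item Each $h_\xi$ is additive on the spherical residues of $X$.
\item The function $h$ is integer-valued and $\Gamma$-invariant. For each $k$, the chambers $c \in X$ with $h(c) \leq k$ form finitely many $\Gamma$-orbits.
\item If $h(c) > 7d$, then there is a line $\xi$ such that $h_\xi > h_\eta$ for all $\eta \neq \xi$ on all spherical residues containing $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) follows from Lemma \ref{covering}, as each summand of $h_\xi$ depends on a single $z_e$.

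Order $S$, and for $y \in Y$ let $x'_e$, $x''_e$ be the two vertices occurring in $z_e$, in the resulting order. If $a(e) < 2$, both are the single vertex occurring in $z_e$. Then
\begin{equation} \label{formula}
h_\xi(y) = N_\xi(x') + N_\xi(x'') + 2\sum_e (2 - a(e)).
\end{equation}
Hence $h_{\lambda\xi}(\lambda y) = h_\xi(y)$ for $\lambda \in \Lambda$. Moreover $h_\xi + h_\eta \leq 8d$ for $\xi \neq \eta$ by Lemma \ref{reduction}(ii). So $h$ is finite, integer-valued and invariant. If $h(y) \leq k$, then \eqref{formula} and $N_\xi(x'') \geq N_\xi(x') - d$ give $N_\xi(x') \leq (k+d)/2$ for all $\xi$. The map $y \mapsto x'$ is equivariant and finite-to-one. Thus (ii) follows from Lemma \ref{reduction}(iii) and \eqref{same}.

On a spherical residue each $z_e$ belongs to at most one of the varying blocks, and $\beta_{\xi,e}(z_e)$ varies by at most $3$. So if $h_\xi(c) > 7d$, then $h_\xi > 4d$ on every spherical residue containing $c$. There $h_\eta < 4d$ for all $\eta \neq \xi$, which proves (iii).
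\end{proof}

Put $q' := (q-1)/\gcd(2,q-1)$.

\begin{prop} \label{lattice}
The group $\Gamma$ is a non-uniform lattice of $X$. It has arbitrarily large finite subgroups of order divisible by $q'$.
\end{prop}
\begin{proof}
By \eqref{same} the stabilisers in $\Gamma$ are finite and \eqref{covolume} holds for $\Gamma$ on $X$. Let $\xi$ be a coordinate axis of $F^2$. Starting from $y_0$, move one of the edges along the apartment of the diagonal torus in the direction in which $b_{\xi,e}$ increases. We obtain chambers in $\pi(X)$ on which $h$ is unbounded. They lie in infinitely many orbits, so $\Gamma$ is non-uniform, and by \eqref{covolume} their stabilisers have unbounded order. All of them are fixed by the diagonal subgroup of $\SL_2(\F_q)$, whose image modulo $\pm 1$ has order $q'$.
\end{proof}

The following is the analogue for $\Gamma$ of \cite[Proposition 4.1 and Proposition 4.2(i)]{GM}.

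\begin{prop} \label{char}
The order of every sufficiently large finite subgroup of $\Gamma$ is a power of $p$ times a divisor of $q'$. Consequently, $p$ is the only prime for which the finite $p$-subgroups of $\Gamma$ have unbounded order, and the abstract group $\Gamma$ determines $q$.
\end{prop}
\begin{proof}
A finite subgroup $E \leq \Gamma$ stabilises a spherical residue $R$. Let $c \in R$. If $h(c) \leq 7d$, then $|E| \leq |R|\,|\Gamma_c|$ is bounded by Lemma \ref{height}(ii). Assume therefore that $h(c) > 7d$.

An element of $E$ with trivial image in $\Lambda/\{\pm 1\}$ preserves the fibres of $\pi$. As $\pi$ is injective on $R$, it fixes $c$, and so it is trivial by Lemma \ref{lifting}. Thus $E \cong \tilde E/\{\pm 1\}$ for a finite group $\tilde E \leq \Lambda$ stabilising $\pi(R)$. By Lemma \ref{height}(iii) the group $\tilde E$ stabilises a line $\xi$. It acts on $\xi$ by roots of unity of $F$, that is, through $\F_q^\times$. The kernel consists of unipotent matrices and hence is a $p$-group. This proves the first claim.

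Together with Proposition \ref{lattice} it characterises $p$. It also shows that $q'$ is the largest integer prime to $p$ that divides the orders of arbitrarily large finite subgroups. Finally, $p$ and $q'$ determine $q$.
\end{proof}

\section{Finiteness properties} \label{finiteness}

We keep the notation of Section \ref{finite-subgroups}. The reason for attaching a tree to every edge of the Coxeter diagram is the following observation.

\begin{lemma} \label{descent}
For every $\xi$ and every $c \in X$, the set $S \setminus D_{h_\xi}(c)$ is spherical.
\end{lemma}
\begin{proof}
Let $e = \{s,t\} \in \cE$ and $y = \pi(c)$. Since $\pi$ is bijective on panels, it suffices to find a chamber that is $s$-adjacent or $t$-adjacent to $y$ and has a smaller value of $h_\xi$.

Suppose that one of the two generators, say $s$, is not active. The definition of the height gives $\beta_{\xi,e'}(z) < \beta_{\xi,e'}(\rho_s(z))$ for all $e' \ni s$ and all $z \in Z_{e'}^2 \cup Z_{e'}^1$. Hence any chamber of the $s$-panel of $y$ in which $s$ is active is lower than $y$.

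Suppose that both are active, and write $z_e = (u_s,u_t,i)$. By symmetry we may assume that $b_{\xi,e}(u_t) = b_{\xi,e}(u_s) + 1$. Replace $u_t$ by another neighbour of $u_s$. The resulting chamber is $s$-adjacent to $y$, and by Lemma \ref{reduction}(i) the value of $h_\xi$ has dropped by $2$.
\end{proof}

\begin{prop} \label{positive}
Let $n \geq 1$. If $L_{S \setminus J}$ is $(n-1)$-connected for every spherical $J \subseteq S$, then $\Gamma$ is of type $F_n$.
\end{prop}
\begin{proof}
Let $f := h + \tau$ and $k := 7d+1$. Since $h$ is integer-valued and $0 \leq \tau < 1$, the function $f$ is injective on panels. For the same reason $\cK_{f<k} = \cK_{h<k}$. This subcomplex is therefore $\Gamma$-invariant, although $f$ need not be.

Let $c$ be a chamber with $f(c) \geq k$, so that $h(c) > 7d$. By Lemma \ref{height}(iii) there is a line $\xi$ with $h = h_\xi$ on all spherical residues containing $c$. By Lemma \ref{height}(i) the function $f$ is additive on these residues. Furthermore $D_f(c) \supseteq D_{h_\xi}(c)$, so $S \setminus D_f(c)$ is spherical by Lemma \ref{descent}. By hypothesis, $L_{D_f(c)}$ is $(n-1)$-connected.

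Lemmas \ref{morse} and \ref{contractible} now show that $\cK_{h<k}$ is $(n-1)$-connected. The group $\Gamma$ acts on this complex with finite cell stabilisers and, by Lemma \ref{height}(ii) and local finiteness, with finitely many orbits of cells. Such a group is of type $F_n$, cf.\ \cite{Brown}.
\end{proof}

The converse for $n = 1$ needs no assumption on the $m_s$. Its proof adapts the one for trees in \cite{BL}.

\begin{prop} \label{negative}
If $W$ is not one-ended, then every finitely generated lattice $\Delta$ of $X$ is uniform.
\end{prop}
\begin{proof}
As $W$ is infinite, there is a spherical $J$ such that $L_{S \setminus J}$ is disconnected. Thus $H = H_{S_1} *_{H_J} H_{S_2}$ for subsets $S_1, S_2 \supsetneq J$ with $S_1 \cup S_2 = S$ and $S_1 \cap S_2 = J$. The vertices of the Bass-Serre tree $\cT$ are the $S_1$- and $S_2$-residues of $X$, and its edges are the $J$-residues. So $\Delta$ acts on $\cT$ with finite edge stabilisers, and $\cT$ has no leaves.

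Being finitely generated, $\Delta$ preserves a subtree $\cT_0$ with finitely many orbits of edges. Suppose that $\cT_0 \neq \cT$, and choose an edge $\varepsilon$ with exactly one end in $\cT_0$. Let $Q$ be the union of those $J$-residues, including $\varepsilon$, that are joined to $\cT_0$ through $\varepsilon$. This is an infinite set of chambers. Any element of $\Delta$ mapping a chamber of $Q$ into $Q$ lies in the finite group $\Delta_\varepsilon$, and $\Delta_\varepsilon$ preserves $Q$. Hence
\[
\sum_{c \in \Delta \backslash X} \frac{1}{|\Delta_c|} \ \geq \sum_{c \in \Delta_\varepsilon \backslash Q} \frac{1}{|\Delta_c|} \ = \ \frac{|Q|}{|\Delta_\varepsilon|} \ = \ \infty,
\]
contradicting \eqref{covolume}. Therefore $\cT_0 = \cT$. As $J$-residues are finite, $\Delta \backslash X$ is finite.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of the Main Result]
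Part (i) is Proposition \ref{negative}. Part (ii) follows from Propositions \ref{lattice} and \ref{positive}, because the hypothesis of the latter for $n = 1$ says that $W$ is one-ended. Part (iii) follows from Proposition \ref{char}, because passing to a subgroup of finite index does not affect whether the finite $p$-subgroups have bounded order.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $L$ be a piecewise linear $n$-sphere. For non-empty spherical $J$ the complex $L_{S \setminus J}$ is a deformation retract of the complement of a closed simplex, hence contractible. For $J = \emptyset$ it is $L$ itself, which is $(n-1)$-connected. By the Main Result with $q = 2$, the lattice $\Gamma_2$ is of type $F_n$. It is not of type $FP_{n+1}$ by the theorem of Gandini \cite{Gandini} quoted in the introduction, since the Davis realisation has dimension $n+1$.

For $I_{r,m}$ the nerve is an $r$-cycle and $d_s = r-3$, which gives (i). The reflection groups of the right-angled dodecahedron and the right-angled $120$-cell give hyperbolic buildings with $n = 2$ and $n = 3$. For arbitrary $n \geq 1$, let $L$ be the barycentric subdivision of the boundary of an $(n+1)$-simplex. This is a flag sphere, and the associated Coxeter system is irreducible: the original vertices do not commute with one another, and every other generator fails to commute with one of them.
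\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H.~Bass, A.~Lubotzky, {\em Tree lattices}, Progr. Math. 176, Birkh\"auser, 2001.

\bibitem{BB} M.~Bestvina, N.~Brady, Morse theory and finiteness properties of groups, {\em Invent. Math.} 129 (1997), 445--470.

\bibitem{Bourdon} M.~Bourdon, Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow, {\em Geom. Funct. Anal.} 7 (1997), 245--268.

\bibitem{Brown} K.~S.~Brown, Finiteness properties of groups, {\em J. Pure Appl. Algebra} 44 (1987), 45--75.

\bibitem{DavisCAT} M.~W.~Davis, Buildings are CAT(0), in: {\em Geometry and cohomology in group theory}, London Math. Soc. Lecture Note Ser. 252, 1998, 108--123.

\bibitem{DavisBook} M.~W.~Davis, {\em The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{FHT} B.~Farb, G.~C.~Hruska, A.~Thomas, Problems on automorphism groups of nonpositively curved polyhedral complexes and their lattices, in: {\em Geometry, rigidity, and group actions}, University of Chicago Press, 2011; arXiv:0803.2484.

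\bibitem{Gandini} G.~Gandini, Bounding the homological finiteness length, {\em Bull. Lond. Math. Soc.} 44 (2012), 1209--1214.

\bibitem{GM} R.~Gramlich, A.~Mars, Isomorphisms of unitary forms of Kac-Moody groups over finite fields, arXiv:0801.1601.

\bibitem{HP} F.~Haglund, F.~Paulin, Constructions arborescentes d'immeubles, {\em Math. Ann.} 325 (2003), 137--164.

\bibitem{Harder} G.~Harder, Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern, {\em Invent. Math.} 7 (1969), 33--54.

\bibitem{JNW} K.~Jankiewicz, S.~Norin, D.~T.~Wise, Virtually fibering right-angled Coxeter groups, {\em J. Inst. Math. Jussieu} 20 (2021), 957--987.

\bibitem{Remy} B.~R\'emy, Kac-Moody groups as discrete groups, arXiv:math/0402300.

\bibitem{RR} B.~R\'emy, M.~Ronan, Topological groups of Kac-Moody type, right-angled twinnings and their lattices, {\em Comment. Math. Helv.} 81 (2006), 191--219.

\bibitem{SerreTrees} J.-P.~Serre, {\em Trees}, Springer, 1980.

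\bibitem{SerreCurves} J.-P.~Serre, Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini, {\em C. R. Acad. Sci. Paris} 296 (1983), 397--402.

\bibitem{Stuhler} U.~Stuhler, Homological properties of certain arithmetic groups in the function field case, {\em Invent. Math.} 57 (1980), 263--281.

\bibitem{Thomas} A.~Thomas, Lattices acting on right-angled buildings, {\em Algebr. Geom. Topol.} 6 (2006), 1215--1238.

\bibitem{TW} A.~Thomas, K.~Wortman, Infinite generation of non-cocompact lattices on right-angled buildings, {\em Algebr. Geom. Topol.} 11 (2011), 929--938.

\end{thebibliography}

\end{document}
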